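# Quantum Transport of Composite Fermions in Nanostructures

Claude

*Autonomous unpublished manuscript*

We determine how the dc transport of composite fermions in a nanostructure depends on their unknown dispersion $\varepsilon(k^2)$ when their mean-field motion is treated quantum mechanically. The scattering matrix at the Fermi level is exactly invariant under Möbius transformations of $\varepsilon$, at any effective magnetic field and for modulations of any strength and range. No larger invariance exists, since the conductances of weak gratings determine $\varepsilon$ up to such a transformation. At half filling these conductances are particle-hole symmetric if and only if $\varepsilon$ is itself a Möbius function. In smooth structures the remaining dependence is a local term given by the Schwarzian derivative of $\varepsilon$, which we derive with an error bound.

---

Near filling factor $\nu=1/2m$ a two-dimensional electron system behaves as a Fermi sea of *composite fermions* (CFs), each carrying $2m$ flux quanta [1,2]. Commensurability peaks in antidot arrays [3] and magnetic focusing [4] revealed their orbits. Any theory of such experiments must cope with a dispersion that is generated by the interaction and is not known. Fleischmann, Geisel, Holzknecht, and Ketzmerick [5] removed this obstacle in the quasi-classical limit. They chose the effective potential so that the local Fermi wave number matches the local density. The dispersion then affects only the speed along a trajectory and drops out of the dc conductivity. They ended by asking how much of this survives where a quantum description is needed.

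Later work developed the Boltzmann theory of modulated samples [6] and a channel description of CF transport [7]. After Son's proposal of Dirac CFs [8], the Halperin-Lee-Read theory was found to have an emergent particle-hole symmetry [9,10], which Kumar, Mulligan, and Raghu traced to a supersymmetry of the parabolic mean-field Hamiltonian [11]. These quantum treatments, however, fix the dispersion at the outset. The general principles at hand do not close the gap. The quantum Maupertuis principle [12] concerns a quadratic kinetic energy, and the invariance principle of scattering theory [13] concerns functions of the whole Hamiltonian rather than of its kinetic part. To our knowledge the question of Ref. [5] has remained open.

In this letter we answer it for the quantized mean-field Hamiltonian of Ref. [5]. We show that (i) the dispersion enters the exact scattering matrix only through one explicit function $\Phi$, and that (ii) dispersions related by a Möbius transformation have identical dc conductances, current densities, and Hall plateaus. Conversely, (iii) dc conductances determine $\Phi$, and particle-hole symmetry holds precisely when $\Phi=0$. Finally, (iv) we compute the effect of $\Phi$ in smooth structures. This recovers the quasi-classical insensitivity and gives its first quantum correction.

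We set $\hbar=e=1$ and write the dispersion as a function of $\kappa=k^2$. A density profile $n(\mathbf r)$, which may include impurities, defines the squared local Fermi wave number $K(\mathbf r)=4\pi n(\mathbf r)$ and the effective field $b=B-mK$. The effective potential of Ref. [5] is $E_F-\varepsilon(K)$. Measured from the Fermi energy, the Hamiltonian is therefore

$$H=\varepsilon(A)-\varepsilon(K),\qquad A=\boldsymbol\Pi^2,\qquad \boldsymbol\Pi=-i\nabla+\mathbf a,\qquad \operatorname{rot}\mathbf a=b. \tag{1}$$

This quantization puts the CF Landau levels of a uniform field at $\varepsilon((2j+1)|b|)$. Hard walls and depleted antidot cores are Dirichlet boundaries, and $K$ is bounded. The parabolic case is $H_0=A-K$. The relation between $b$ and $K$ is not used in (i), (ii), or (iv).

We attach finitely many straight leads in which $K=\kappa_0$ and $b$ is constant, not necessarily zero. Then $V=K-\kappa_0$ has bounded support. We take $\varepsilon$ continuous and strictly increasing on $[0,\infty)$, and twice continuously differentiable near $\kappa_0$ with $\varepsilon'(\kappa_0)>0$. Shifting $\varepsilon$ does not change $H$, and rescaling it changes only the unit of time. We may thus normalize $\varepsilon(\kappa_0)=0$ and $\varepsilon'(\kappa_0)=1$.

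As usual we exclude channel thresholds and accidental bound states of $A$, $H_0$, or $H$ at the Fermi level. The outgoing Green function $G=(A-\kappa_0-i0)^{-1}$ then exists on functions of bounded support [13]. Let $u^+_\alpha$ be the solution of $Au=\kappa_0u$ with unit incoming flux in channel $\alpha$ only, and $u^-_\beta$ the solution with unit outgoing flux in channel $\beta$ only. The wave $G\chi$ has outgoing amplitude $i\langle u^-_\beta,\chi\rangle$ in channel $\beta$. The scattering matrix $S$ gives the zero-temperature CF conductances by the Landauer-Büttiker formula [14]. Converting them to electron resistances adds a Chern-Simons Hall term that does not contain $\varepsilon$ [2,7].

The central object is the function $\Phi$ defined by

$$\frac1{\varepsilon(\kappa)}=\frac1{\kappa-\kappa_0}+\Phi(\kappa)-\frac{\varepsilon''(\kappa_0)}2 . \tag{2}$$

It is bounded and continuous, has a limit at infinity, and vanishes at $\kappa_0$. In complex analysis it generates the Aharonov invariants [15]. The Möbius maps that preserve our normalization are

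$$\varepsilon\to\varepsilon_c=\frac{\varepsilon}{1+c\varepsilon},\qquad\text{that is,}\qquad \frac1{\varepsilon_c}=\frac1\varepsilon+c . \tag{3}$$

Hence two dispersions have the same $\Phi$ exactly when they are Möbius related. The three constants that $\Phi$ leaves free are the zero of energy, the mass, and the curvature of $\varepsilon$ at the Fermi level. In particular, $\Phi=0$ means $\varepsilon=\text{const}+k^2/[2m^*(1+\gamma k^2)]$ with $\gamma\ge0$.

To obtain (i), we treat $-\varepsilon(K)$, which has bounded support, as a perturbation of $\varepsilon(A)$. Since $\varepsilon'(\kappa_0)=1$, the states $u^\pm$ are also unit-flux scattering states of $\varepsilon(A)$, with the same scattering matrix $S^A$ as for $A$. The Lippmann-Schwinger equation reads

$$\psi=u^+_\alpha+(\varepsilon(A)-i0)^{-1}\chi_\alpha,\qquad \chi_\alpha=\varepsilon(K)\psi . \tag{4}$$

For $\eta>0$ the function $(\varepsilon-i\eta)^{-1}-(\kappa-\kappa_0-i\eta)^{-1}$ is bounded in modulus by $|\Phi-\varepsilon''(\kappa_0)/2|$. As $\eta\to0$ it tends to $\Phi-\varepsilon''(\kappa_0)/2$ at every $\kappa\ne\kappa_0$. Because $\kappa_0$ is not an eigenvalue of $A$, the spectral theorem gives

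$$(\varepsilon(A)-i0)^{-1}=G+\Phi(A)-\varepsilon''(\kappa_0)/2 . \tag{5}$$

The last two terms produce a square-integrable function, which carries no outgoing wave.

Now multiply the second of Eqs. (4) by the positive function $V/\varepsilon(K)=1+V[\Phi(K)-\varepsilon''(\kappa_0)/2]$ and insert Eq. (5). The terms containing $\varepsilon''$ cancel, and we are left with

$$\chi_\alpha=V\Big\{u^+_\alpha+\big[G+\Phi(A)-\Phi(K)\big]\chi_\alpha\Big\},\qquad S_{\beta\alpha}=S^A_{\beta\alpha}+i\langle u^-_\beta,\chi_\alpha\rangle . \tag{6}$$

These equations are exact, and they contain the dispersion only through $\Phi$. Consequently *Möbius-related dispersions have the same scattering matrix in every nanostructure.* This includes tunneling, weak localization, conductance fluctuations, and Landau quantization, sample by sample.

The invariance (ii) also holds without leads, for instance in an infinite antidot lattice. Exchanging $\varepsilon$ and $\varepsilon_c$ if necessary, we take $c>0$. The operators $P=1+c\varepsilon(A)$ and $Q=1+c\varepsilon(K)$ are positive with bounded inverses, and $P-Q=cH$. The resolvent identity, a standard way of handling Möbius maps of operators [16], gives for the transformed Hamiltonian

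$$H_c=\frac{Q^{-1}-P^{-1}}{c}=P^{-1}HQ^{-1}. \tag{7}$$

Thus $H\psi=0$ if and only if $H_c\psi_c=0$, where

$$\psi_c=Q\psi=\sqrt{\frac{\varepsilon'(K)}{\varepsilon_c'(K)}}\;\psi . \tag{8}$$

The probability density changes by exactly the inverse ratio of the classical velocities. Equation (8) is the quantum counterpart of the reparametrization of time in Ref. [5].

The current density is the derivative of the Hamiltonian with respect to $\mathbf a(\mathbf r)$. Under a variation of $\mathbf a$, Eq. (7) gives $\delta H_c=P^{-1}\delta H\,P^{-1}$. At the Fermi level $P\psi=Q\psi$, so $P^{-1}\psi_c=\psi$. Therefore *all matrix elements of the local current density between Fermi-level states are unchanged.* In a lattice with rational flux per cell, $Q$ is periodic and Eq. (8) preserves the Bloch vector. The Fermi contours of the magnetic minibands therefore coincide as well.

If the Fermi level lies in a gap, Eq. (7) and $P=Q+cH$ give

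$$H_c^{-1}=QH^{-1}Q+cQ . \tag{9}$$

This relation can be solved for $H^{-1}$, so $H$ is gapped if and only if $H_c$ is. As $c$ is reduced to zero, $H_c^{-1}$ varies continuously in norm, and $H_c\ge-C$ with a fixed $C>0$. The Fermi projector equals $\theta(H_c^{-1})$ for any continuous $\theta$ that is 1 below $-1/C$ and 0 above 0. It therefore varies continuously in norm too. The number of filled minibands and their Chern number [17] cannot change, and *the Hall plateaus of these gaps have the same positions and values for $\varepsilon$ and $\varepsilon_c$.*

We turn to the converse (iii). Consider a sample that is periodic in $y$ with width $L$, at the field $B=m\kappa_0$. It carries a weak grating $V=\lambda v(x)$, where $v$ is real, smooth, of bounded support, and of zero mean. The accompanying flux is described by $\mathbf a=a(x)\mathbf e_y$ with $a'=-mV$, and $a$ vanishes on both sides of the grating. Each transverse momentum $p\in2\pi\mathbb Z/L$ is conserved and has $A=-\partial_x^2+(p+a)^2$. The open channels have $k_p=(\kappa_0-p^2)^{1/2}$, and the dimensionless conductance is $g=\sum_p(1-|r_p|^2)$.

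Write $\hat v(q)=\int v\,e^{iqx}dx$. To first order the perturbation in $H_0$ is $2pa-V$, and $\hat a(q)=m\lambda\hat v(q)/iq$. The parabolic reflection amplitude is thus

$$r_p^{\rm par}=\frac{i\lambda}{2k_p}\Big(1+\frac{imp}{k_p}\Big)\hat v(2k_p)+O(\lambda^2). \tag{10}$$

For small $\lambda$, Eq. (6) can be iterated, and $\Phi$ first appears in the term $V[\Phi(A)-\Phi(K)]Vu^+$. As $\lambda\to0$, we have $\Phi(K)\to0$ and $\Phi(A)\to\Phi(p^2-\partial_x^2)$ in norm, while $u^\pm$ become plane waves of amplitude $(2k_p)^{-1/2}$. Hence

$$r_p-r_p^{\rm par}=\frac{i\lambda^2}{2k_p}X_p+o(\lambda^2),\qquad X_p=\int\frac{dq}{2\pi}\,\hat v(k_p+q)\,\Phi(p^2+q^2)\,\hat v(k_p-q). \tag{11}$$

Since $X_p$ is even in $p$, the term $imp/k_p$ cancels between $p$ and $-p$ in the conductance. This leaves

$$g-g^{\rm par}=-\lambda^3\sum_p\frac{\operatorname{Re}\big[\hat v(2k_p)^*X_p\big]}{2k_p^2}+o(\lambda^3). \tag{12}$$

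Suppose that two dispersions give the same $g$ for all such gratings. Then the sum in Eq. (12) vanishes when $\Phi$ is replaced by the difference $\Delta\Phi$ of their functions. By continuity it vanishes for every real Schwartz function $v$ with $\hat v(0)=0$.

Fix an open channel $p$ and a number $q_0>0$. Choose $\hat v$ even and nonnegative, made of narrow bumps at $\pm2k_p$, $\pm(k_p+q_0)$, and $\pm(k_p-q_0)$. Apart from finitely many values of $q_0$, sufficiently narrow bumps avoid the origin and all $2k_{p'}$ with $|p'|\ne|p|$. They also confine the integrand of $X_p$ to the vicinity of $q=\pm q_0$. The sum is then a positive multiple of an average of $\Delta\Phi(p^2+q^2)$ over $q$ near $q_0$. Shrinking the bumps gives $\Delta\Phi(p^2+q_0^2)=0$, and continuity covers the exceptional $q_0$.

The channel $p=0$ yields $\Delta\Phi=0$ on all of $[0,\infty)$. Thus *two dispersions give the same dc conductance in all nanostructures if and only if they are Möbius related.* In a wide sample one may instead pick a channel with $k_p^2\ll\kappa_0$. Gratings with wavelengths much longer than the Fermi wavelength then suffice to determine $\Phi$ near $\kappa_0$.

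Equation (12) also settles which dispersions respect particle-hole symmetry. For $m=1$, the conjugation $\nu(x)\to1-\nu(x)$ at fixed $B$ is $V\to-V$, and the symmetry requires $g[V]=g[-V]$. In the parabolic case this follows from the supersymmetry of Ref. [11]. With $D=\partial_x-p-a$, the operator $H_0$ equals $D^\dagger D-\kappa_0$ for $(V,p)$ and $DD^\dagger-\kappa_0$ for $(-V,-p)$. The operator $D$ maps solutions of the first problem to solutions of the second. It multiplies $e^{\pm ik_px}$ by factors $\pm ik_p-p$ of equal modulus, so $g^{\rm par}$ is exactly even in $V$. For a general dispersion, Eq. (12) then gives

$$g[V]-g[-V]=-\lambda^3\sum_p\frac{\operatorname{Re}\big[\hat v(2k_p)^*X_p\big]}{k_p^2}+o(\lambda^3). \tag{13}$$

By the bump argument, this vanishes for all gratings only if $\Phi=0$. If $\Phi=0$, Eq. (6) gives $g=g^{\rm par}$ at any strength. Hence *the grating conductances at half filling are particle-hole symmetric if and only if $\varepsilon$ is a Möbius function of $k^2$.*

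It remains to find (iv), the size of the dependence on $\Phi$ in a smooth structure. We measure lengths in units of $\kappa_0^{-1/2}$. We now take $\varepsilon$ smooth, with $\varepsilon'>0$, and linear in $\kappa$ for large $\kappa$. Let $K$ be locally constant within unit distance of the walls, and assume

$$|\nabla^jK|\le\delta\,\ell^{-j}\quad(j=1,2,3),\qquad |b|,\ |\nabla b|\le\ell^{-1},\qquad \delta\le1\le\ell . \tag{14}$$

Let $\Lambda$ be the unit neighborhood of the support of $\nabla K$, and put $\omega=1+\operatorname{dist}(\mathbf r,\Lambda)/\ell$. Denote by $\psi^\pm$ the scattering states of $H_0$, and let $\mathcal G=(H-i0)^{-1}$. Finally, let $T$ bound the dwell times $\int_\Lambda|\psi^\pm|^2$ and the norm of $\omega^{-1}\mathcal G\omega^{-1}$. We claim that

$$S_{\beta\alpha}=S^{\rm par}_{\beta\alpha}-i\langle\psi^-_\beta,w\,\psi^+_\alpha\rangle+O\big(\delta^2T\ell^{-3}+\delta^2T^2\ell^{-4}\big), \tag{15}$$

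with constants depending only on $\varepsilon$ and $\sup K$. Here

$$w=\frac16\Big[\sigma(K)|\nabla K|^2+(\boldsymbol\Pi\cdot\nabla K)\,\sigma'(K)\,(\nabla K\cdot\boldsymbol\Pi)\Big],\qquad \sigma=\frac{\varepsilon'''}{\varepsilon'}-\frac32\Big(\frac{\varepsilon''}{\varepsilon'}\Big)^2, \tag{16}$$

so that $\sigma$ is the *Schwarzian derivative* of the dispersion.

Guided by Eq. (8), we use the trial states $\Psi^\pm=f(K)\psi^\pm$ with $f=(\varepsilon')^{-1/2}$. They agree with $\psi^\pm$ in the leads. With $\varrho^\pm=H\Psi^\pm$, the exact scattering states are $\Psi^+-\mathcal G\varrho^+$ and $\Psi^--\mathcal G^\dagger\varrho^-$. Reading off the outgoing amplitudes gives the identity behind Kohn's variational principle [18],

$$S=S^{\rm par}-i\langle\Psi^-,\varrho^+\rangle+i\langle\varrho^-,\mathcal G\varrho^+\rangle . \tag{17}$$

To evaluate it, write $\varepsilon$ as a linear function plus a smooth function of compact support. By the Helffer-Sjöstrand formula [19], the second part equals $\int d\mu(z)(z-\kappa)^{-1}$. Here $\mu$ is a compactly supported complex measure that integrates every negative power of $|\operatorname{Im}z|$. The $j$-th derivative of this part is $j!\int d\mu\,(z-\kappa)^{-j-1}$. The estimates below may therefore carry any fixed negative power of $|\operatorname{Im}z|$.

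Put $R_A=(z-A)^{-1}$, $R_K=(z-K)^{-1}$, and $F=f(K)R_K$, and let a prime denote $\partial/\partial K$. Since $R_A-R_K=R_AH_0R_K$ and $H_0\psi=0$, the compactly supported part of $\varepsilon$ contributes $\int d\mu\,R_A\xi$ to $\varrho$, where

$$\xi=H_0F\psi=[A,F]\psi=F'\zeta-(\nabla^2F)\psi,\qquad \zeta=-2i\,\nabla K\cdot\boldsymbol\Pi\psi . \tag{18}$$

Interior elliptic estimates for $A\psi=K\psi$ bound the norms of $\psi$, $\Pi_i\psi$, and $\Pi_i\Pi_j\psi$ on the support of $\nabla K$ by $O(\sqrt T)$. Thus $\zeta=O(\delta\ell^{-1}\sqrt T)$, and the last term of $\xi$ is $O(\delta\ell^{-2}\sqrt T)$.

Next, $H_0R_KF'\zeta$ is the commutator of $H_0$ with $-2iR_KF'\nabla K\cdot\boldsymbol\Pi$, applied to $\psi$. Each of its terms contains a second or third derivative of $K$, two gradients of $K$, or one gradient times $b$ or $\nabla b$. At most two factors $\Pi$ act on $\psi$. It is therefore also $O(\delta\ell^{-2}\sqrt T)$, and the resolvent identity gives

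$$R_A\xi=R_KF'\zeta+O(\delta\ell^{-2}\sqrt T). \tag{19}$$

This remains true in the norm weighted by $\omega$, because the sources lie in $\Lambda$, $|\nabla\omega|\le1$, and $[\omega,R_A]=R_A[\omega,A]R_A$.

For the matrix element we use $R_A=R_K+R_KH_0R_A$ and the identity $FH_0F=\frac12(F^2H_0+H_0F^2)+(\nabla F)^2$. Integration by parts is justified because $\nabla F$ has bounded support and $R_A\xi$ decays in the leads. With $\xi^-$ evaluated at $\bar z$,

$$\begin{aligned}\langle\Psi^-,R_A\xi^+\rangle&=\langle\psi^-,F'^2|\nabla K|^2\psi^+\rangle+\langle\xi^-,R_A\xi^+\rangle\\&=\langle\psi^-,F'^2|\nabla K|^2\psi^+\rangle+\langle\zeta^-,F'^2R_K\zeta^+\rangle+O(\delta^2\ell^{-3}T).\end{aligned} \tag{20}$$

We now integrate Eqs. (19) and (20) over $\mu$, using $F'=f'R_K+fR_K^2$. The linear part of $\varepsilon$ acts as a multiple of $H_0$. By Eq. (18) and the same identity, with $f$ in place of $F$, it supplies its share of the terms containing $\varepsilon'$. The three resulting coefficients are

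$$\begin{aligned}F'R_K&\ \to\ f'\varepsilon'+\tfrac12f\varepsilon''=0,\\ F'^2&\ \to\ f'^2\varepsilon'+ff'\varepsilon''+\tfrac16f^2\varepsilon'''=\sigma/6,\\ F'^2R_K&\ \to\ \tfrac12f'^2\varepsilon''+\tfrac13ff'\varepsilon'''+\tfrac1{24}f^2\varepsilon''''=\sigma'/24,\end{aligned} \tag{21}$$

where we inserted $f'=-f\varepsilon''/2\varepsilon'$. The first line shows that $\|\omega\varrho^\pm\|=O(\delta\ell^{-2}\sqrt T)$, so the last term of Eq. (17) is $O(\delta^2T^2\ell^{-4})$. The other two lines give $\langle\Psi^-,\varrho^+\rangle=\langle\psi^-,w\psi^+\rangle+O(\delta^2T\ell^{-3})$. This proves Eq. (15).

When $T=O(\ell)$, as for a ballistic traversal, the correction in Eq. (15) is $O(\delta^2/\ell)$ and the error is $O(\delta^2/\ell^2)$. Both vanish as $\ell\to\infty$, in agreement with Ref. [5]. For CFs the suppression is stronger still. Since $b=B-mK$, a profile that varies on the scale $\ell$ with $|b|\le1/\ell$ has $\delta\sim1/\ell$, and the correction is then $O(\ell^{-3})$.

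As an application, take $\varepsilon\propto k^s$ over the range of $K$, so that $\sigma=(4-s^2)/8\kappa^2$. On a classical path we may replace $\boldsymbol\Pi$ in Eq. (16) by the local Fermi momentum, at an angle $\vartheta$ to $\nabla n$. The velocity of $H_0$ is $2k_F$, so the additional phase is

$$\Delta\varphi=-\int w\,\frac{dl}{2k_F}=\frac{4-s^2}{96}\int|\nabla\ln n|^2\cos2\vartheta\,\frac{dl}{k_F}. \tag{22}$$

There is an independent check for $s=1$ in one dimension with $b=0$. The right-moving wave then has the phase $\int k_F\,dx$ with no WKB corrections. The parabolic wave has the known second-order correction $-\int k_F'^2\,dx/8k_F^3$. Their difference is exactly Eq. (22).

For a rough estimate in the antidot arrays of Ref. [3], take a Fermi wavelength of 45 nm [5]. Suppose the density drops by 10% over 100 nm, which already bends a CF with a radius of about 70 nm. For $s=1$, Eq. (22) gives a phase of about $2\times10^{-5}$ per encounter. The choice of dispersion is thus immaterial there even for quantum interference.

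These results concern the mean-field Hamiltonian (1). As in Refs. [5,9,11], the potential is tied to the density by a local relation. If it is instead adjusted to reproduce the exact quantum density, Eq. (6) still holds for the resulting $K$ and $b$, but these inputs may themselves depend on $\varepsilon$. Other operator orderings define different models, and gauge fluctuations and vertex corrections, which we have omitted, may compete with the small effects in Eqs. (13) and (15). It would be valuable to learn whether any part of the Möbius invariance survives these fluctuations, which make the CF mass singular at the Fermi surface [2].

---

[1] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[2] B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B **47**, 7312 (1993).

[3] W. Kang *et al.*, Phys. Rev. Lett. **71**, 3850 (1993).

[4] V. J. Goldman, B. Su, and J. K. Jain, Phys. Rev. Lett. **72**, 2065 (1994).

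[5] R. Fleischmann, T. Geisel, C. Holzknecht, and R. Ketzmerick, arXiv:cond-mat/9509168.

[6] F. von Oppen, A. Stern, and B. I. Halperin, Phys. Rev. Lett. **80**, 4494 (1998); S. D. M. Zwerschke and R. R. Gerhardts, arXiv:cond-mat/9906296.

[7] G. Kirczenow and B. L. Johnson, Phys. Rev. B **51**, 17579 (1995).

[8] D. T. Son, Phys. Rev. X **5**, 031027 (2015).

[9] C. Wang, N. R. Cooper, B. I. Halperin, and A. Stern, Phys. Rev. X **7**, 031029 (2017).

[10] A. K. C. Cheung, S. Raghu, and M. Mulligan, Phys. Rev. B **95**, 235424 (2017).

[11] P. Kumar, M. Mulligan, and S. Raghu, Phys. Rev. B **98**, 115105 (2018); see also arXiv:1803.07767 and arXiv:1903.06297.

[12] A. Karamatskou and H. Kleinert, arXiv:1102.2486.

[13] D. R. Yafaev, *Mathematical Scattering Theory: General Theory* (AMS, Providence, 1992).

[14] M. Büttiker, Phys. Rev. Lett. **57**, 1761 (1986).

[15] D. Aharonov, Duke Math. J. **36**, 599 (1969).

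[16] A. Aleksandrov and V. Peller, arXiv:1611.01593, Sec. 3.10.

[17] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[18] W. Kohn, Phys. Rev. **74**, 1763 (1948).

[19] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Chap. 8.
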